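\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\renewcommand{\phi}{\varphi}
\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}[1]{\lVert#1\rVert}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Non-convergence of the CR Yamabe flow]{A short proof of non-convergence for the CR Yamabe flow on Rossi spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Afeltra, Ho and Pinamonti that the CR Yamabe flow can fail to converge on Rossi spheres close to the standard one. More precisely, we show that the flow starting from any nonconstant bubble of the standard sphere blows up.

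The proof is based on a Pohozaev identity, which excludes every possible limit of the flow. It needs neither the pseudohermitian mass, nor the Green function of the Rossi spheres, nor an invariant region for the flow.
\end{abstract}
\maketitle

\section{Introduction}
The Yamabe problem asks for a metric of constant scalar curvature in a given conformal class on a compact manifold. The Yamabe flow is the associated gradient flow. Brendle \cite{B1,B2} proved that it converges from any initial metric, provided that the Positive Mass Theorem is available.

On a compact strictly pseudoconvex CR manifold one looks instead for a contact form of constant Webster curvature. Such a form exists by the work of Jerison and Lee \cite{JL1,JL2,JL3} and of Gamara and Yacoub \cite{G,GY}. In dimension three, Cheng, Malchiodi and Yang \cite{CMY1} introduced a pseudohermitian mass and proved a Positive Mass Theorem under a sign condition on the CR Paneitz operator. In \cite{CMY2} they showed that on the Rossi spheres $S^3_s$, for small $s\ne0$, the mass is negative and the CR Yamabe functional has no minimizer.

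\medskip

The CR Yamabe flow is the equation
$$\frac{\de\theta(t)}{\de t}=-\big(R_{\theta(t)}-\ov R_{\theta(t)}\big)\theta(t),$$
where $R$ is the Webster curvature and $\ov R$ is its mean value. Its solutions exist for all time \cite{H}, and Ho, Sheng and Wang \cite{HSW} proved convergence under hypotheses that give a Positive Mass Theorem. Afeltra, Ho and Pinamonti \cite[Theorem 1.1]{AHP} found that for every small $s\ne0$ some smooth contact form on $S^3_s$ generates a non-convergent flow. We give a simpler proof of their theorem, with explicit initial data (the notation is fixed in Section \ref{Prelim}).

\begin{theorem}\label{Main}
There is $s_0>0$ with the following property. If $0<|s|<s_0$ and $0<a<1$, then the CR Yamabe flow $\theta(t)=u(t)^2\theta$ on $S^3_s$ starting from the smooth contact form
$$\theta(0)=\frac{1-a^2}{|1-az_2|^2}\,\theta$$
does not converge. In fact its volume is constant, while $u(t)\to0$ in $L^2$ and $\max u(t)\to\infty$ as $t\to\infty$.
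\end{theorem}

The argument in \cite{AHP} traps the flow near a manifold of concentrated approximate solutions and follows its drift along that manifold. It rests on the expansion of the mass, the Lyapunov--Schmidt reduction and the estimates in CR normal coordinates of \cite{CMY2}, and it needs differentiated versions of those estimates. It also gives a rate of concentration, which we do not address. From \cite{CMY2} we use only the formulas for the sublaplacian and the Webster curvature of $S^3_s$. Our other tools are long-time existence, regularity of weak solutions, and three well-known facts about the \emph{standard} sphere.

The idea is the following. On $S^3_s$ every standard bubble has exactly the energy of the constants, and the flow starting from a nonconstant bubble drops below that level at once. It therefore suffices to show that the CR Yamabe equation has no solution, minimizing or not, below that level. A solution $u$ would be close to a bubble $\phi$, with some parameter $a\in(0,1)$, and the first-order term of $u-\phi$ is an elementary function. We insert this expansion in a Pohozaev identity, for two contact vector fields with polynomial coefficients. The first gives $1-a^2\le C|s|$ and the second gives $a^3\le C|s|$, which is absurd for small $s$.

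Several ingredients have earlier sources. Our first vector field is the one in the Kazdan--Warner identity \cite{KW}, in its CR version \cite{C}. Testing a Pohozaev identity on a bubble, or on a corrected bubble, is the usual way to prove compactness theorems; see \cite{KMS}, and \cite{A,ATWZ} in CR geometry. The perturbation of the standard bubbles on $S^3_s$ was studied in \cite{CMY2}, and Lemma \ref{Corrector} is a counterpart, proved here directly, of the second-order energy expansion obtained there for bubbles in a compact set. It is the second vector field (Lemma \ref{Second}) that lets the same computation handle concentrated bubbles, so that the mass is never needed.

\section{Preliminaries in CR geometry}\label{Prelim}
Let $S^3\subset\C^2$ carry the contact form $\theta=\frac i2\sum_j(z_jd\ov z_j-\ov z_jdz_j)$. Integrals and $L^q$ norms $\N{\cdot}_q$ refer to the rotation-invariant probability measure, a constant multiple of $\theta\wedge d\theta$. We write $A\lesssim B$ if $A\le CB$, where $C$ depends at most on a Lebesgue exponent.

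Put $Z=\ov z_2\de_{z_1}-\ov z_1\de_{z_2}$, $X=Z+\ov Z$, $Y=i(Z-\ov Z)$ and $T=\frac12[X,Y]$. With $z_1=x+iy$ and $z_2=\sigma-i\tau$,
\begin{equation}\label{Fields}
\begin{gathered}
X=\sigma\de_x+\tau\de_y-y\de_\tau-x\de_\sigma,\qquad
Y=\sigma\de_y-\tau\de_x+x\de_\tau-y\de_\sigma,\\
T=\sigma\de_\tau+y\de_x-x\de_y-\tau\de_\sigma .
\end{gathered}
\end{equation}
These fields are $SU(2)$-invariant and divergence free, and $[Y,T]=2X$, $[T,X]=2Y$. We set $\nabla f=(Xf,Yf)$.

The Rossi sphere $S^3_s$ is the CR structure on $S^3$ spanned by $Z+\frac{s}{\sqrt{1+s^2}}\ov Z$. With respect to $\theta$, its Webster curvature is $R=2(1+2s^2)$ and its sublaplacian is
$$\Delta_b=(1+2s^2)(Z\ov Z+\ov ZZ)+2s\sqrt{1+s^2}\,(Z^2+\ov Z^2);$$
see \cite[Section 2.2]{CMY2}. Set $\e=2s\sqrt{1+s^2}/(1+2s^2)$, $\alpha=1+\e$ and $\beta=1-\e$. Then the conformal sublaplacian $-4\Delta_b+R$ equals $2(1+2s^2)L_\e$, where
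$$L_\e=1-\alpha X^2-\beta Y^2=L_0+\e P,\qquad P=Y^2-X^2=-2(Z^2+\ov Z^2).$$
Up to constant factors, $u^2\theta$ has Webster curvature $u^{-3}L_\e u$ and volume $\int u^4$. After a linear change of time, the CR Yamabe flow is thus
\begin{equation}\label{Flow}
u^2\de_tu=-L_\e u+\ell(t)u^3,\qquad \ell(t)=\frac{\int uL_\e u}{\int u^4}.
\end{equation}
It has a smooth positive solution for all $t\ge0$ by \cite{H}. A nonnegative weak solution of $L_\e u=u^3$ with finite energy is either zero, or smooth and positive \cite[Section 5]{JL1}.

The Folland--Stein space $S^{1,2}$ has the Hilbert norm $\N f^2=\int fL_0f=\int(|\nabla f|^2+f^2)$, and it embeds compactly in $L^2$. We denote the dual norm by $\N{\cdot}_*$. Integration by parts gives
$$\N{Pf}_*\le\N f,\qquad \int fL_\e f\ge(1-|\e|)\N f^2 .$$
The bubbles of the standard sphere are the functions
$$\phi_b(z)=\frac{\sqrt{1-|b|^2}}{|1-z\cdot\ov b|},\qquad b\in\C^2,\ |b|<1 .$$
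They form the orbit $\M$ of the constant $1$ under the conformal action of the CR automorphisms, so $L_0\phi_b=\phi_b^3$ and $\N{\phi_b}=\N{\phi_b}_4=1$. We use three facts about the standard sphere.

\smallskip
\noindent\emph{The sharp Sobolev inequality with remainder} (\cite{JL2,L}; see also \cite[Theorem 2.1]{LZ}). For $f\in S^{1,2}$,
\begin{equation}\label{Sobolev}
\inf_{\mu\in\R,\ |b|<1}\N{f-\mu\phi_b}^2\lesssim\N f^2-\N f_4^2 .
\end{equation}
In particular $\N f_4\le\N f$ and $\N f_*\le\N f_{4/3}$.

\smallskip
\noindent\emph{Nondegeneracy} (\cite{F,MU}). If $f$ is orthogonal in $S^{1,2}$ to $T_{\phi_b}\M$, then
\begin{equation}\label{Nondeg}
\N f\le\tfrac52\N{(L_0-3\phi_b^2)f}_* .
\end{equation}
Indeed, conformal invariance reduces this to $b=0$. The eigenvalue of $L_0$ on spherical harmonics of bidegree $(j,l)$ is $(2j+1)(2l+1)$, and the eigenspace of $3$ is $T_1\M$.

\smallskip
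\noindent\emph{The $L^q$ estimates of Folland and Stein} (\cite{FS}; see also \cite[Section 5]{JL1}). For smooth $f$ and $1<q<\infty$,
\begin{equation}\label{Lq}
\N{L_0^{-1}f}_3\lesssim\N f_{6/5},\qquad
\N{L_0^{-1}f}_{4/3}\lesssim\N f_1,\qquad
\N{L_0^{-1}Pf}_q\lesssim\N f_q .
\end{equation}
The first two hold because the kernel $c\,|1-z\cdot\ov{z'}|^{-1}$ of $L_0^{-1}$ is in weak $L^2$. The third is dual to the subelliptic estimate $\N{Pf}_{q'}\lesssim\N{L_0f}_{q'}$.

\medskip

An element of $SU(2)$ brings any $b$ to the form $(0,a)$ with $0\le a<1$. We then write
$$\kappa=\sqrt{1-a^2},\qquad\zeta=1-az_2,\qquad\rho=|\zeta|,\qquad\phi=\phi_{(0,a)}=\kappa/\rho .$$
From $Z\zeta=a\ov z_1$, $Z\ov\zeta=0$ and $\rho\ge\max(1-a,1-|z_2|)$ we get
\begin{equation}\label{Rho}
\kappa^2+|z_1|^2+|1-z_2|\lesssim\rho\le2,\qquad|\nabla\rho|^2=a^2|z_1|^2\lesssim a^2\rho .
\end{equation}
Since $z_2$ is uniformly distributed in the unit disc, $\int\rho^{-q}\lesssim\int_0^2(\kappa^2+\xi)^{-q}\xi\,d\xi$. Hence
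\begin{equation}\label{Norms}
\N\phi_q\lesssim\kappa\ \ (1\le q<2),\qquad\N\phi_q\lesssim\kappa^{\frac4q-1}\ \ (q>2),\qquad\int\frac{\phi^2}\rho\lesssim1,\qquad\int\rho\phi^2\lesssim\kappa^2 .
\end{equation}
We will also use the weighted norm
$$\N f_\rho^2=\int\big(\rho^2|\nabla f|^2+\rho f^2\big).$$
By \eqref{Rho} and \eqref{Norms}, $\N{\nabla\phi}_2\lesssim a$ and $\N\phi_\rho\lesssim\kappa$.

\section{Proof of Theorem \ref{Main}}
We begin with the Pohozaev identity. To a smooth real function $h$ we associate the contact vector field $V=2hT+(Yh)X-(Xh)Y$ and the operator $D_hf=Vf+(Th)f$.

\begin{lemma}\label{Pohozaev}
For every smooth real $f$ we have $\int(L_\e f-f^3)D_hf=B_h(f,f)$, where $B_h$ is the symmetric bilinear form given by
$$B_h(f,f)=\int\Big(A_1\big(\alpha(Xf)^2-\beta(Yf)^2\big)-A_2\,Xf\,Yf-A_3f^2\Big),$$
$$A_1=\tfrac12(XY+YX)h,\quad A_2=(\alpha X^2-\beta Y^2+8\e)h,\quad A_3=\tfrac12(\alpha X^2+\beta Y^2+2)Th .$$
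\end{lemma}

\begin{proof}
The commutation relations give $\operatorname{div}V=4Th$ and
$$[V,X]=-(XYh)X+(X^2h+4h)Y,\qquad[V,Y]=-(Y^2h+4h)X+(YXh)Y .$$
Note also that $A_1=XYh-Th=YXh+Th$. Integrating by parts, we find $\int f^3D_hf=0$, $\int fD_hf=-\int(Th)f^2$ and
\begin{align*}
\int Xf\,XD_hf&=\int\Big(A_1(Xf)^2-(X^2h+4h)Xf\,Yf-\tfrac12(X^2Th)f^2\Big),\\
\int Yf\,YD_hf&=\int\Big(-A_1(Yf)^2+(Y^2h+4h)Xf\,Yf-\tfrac12(Y^2Th)f^2\Big).
\end{align*}
Add the last three identities with weights $1$, $\alpha$, $\beta$.
\end{proof}

For $h=\tau$, formulas \eqref{Fields} give $A_1=A_3=0$ and $A_2=6\e\tau$. Thus
\begin{equation}\label{KW}
B_\tau=-6\e K,\qquad\text{where}\quad K(f,g)=\frac12\int\tau\,(Xf\,Yg+Yf\,Xg).
\end{equation}

Next we correct the bubble. Set $F_{jl}=z_1^2\,\phi\,\zeta^{-j}\,\ov\zeta^{\,-l}$ and
$$w=\frac{a^2}4\Re\big(2F_{00}+F_{01}+(3-2a^2)F_{10}\big).$$

\begin{lemma}\label{Corrector}
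For $0\le a<1$ the following hold.
\begin{enumerate}
\item[(i)] $(L_0-3\phi^2)w=-P\phi=3a^2\Re F_{02}$, and $w\perp T_\phi\M$.
\item[(ii)] $|w|+\rho^{1/2}|\nabla w|+\rho|Pw|\lesssim a^2\phi$. Hence $\N w\lesssim a^2$ and $\N w_\rho\lesssim\kappa$.
\item[(iii)] $K(\phi,\phi)=0$ and $K(\phi,w)=\frac1{16}a^3\kappa^2(2-a^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $a>0$, since otherwise $\phi=1$ and $w=0$.

(i) We have $Z\phi=-\frac12a\ov z_1\phi/\zeta$ and $Z^2\phi=\frac34a^2\ov z_1^2\phi/\zeta^2$, which gives $P\phi$. If $E=z_1\de_{z_1}+z_2\de_{z_2}$, then on $S^3$
$$L_0=(2E+1)(2\ov E+1)-4(\de_{z_1}\de_{\ov z_1}+\de_{z_2}\de_{\ov z_2}).$$
Since $F_{jl}=\kappa z_1^2\zeta^{-j-1/2}\,\ov\zeta^{\,-l-1/2}$ and $E\zeta=\zeta-1$, the operator $L_0-3\phi^2$ multiplies $F_{jl}$ by
$$\Big(4-2j+\frac{2j+1}\zeta\Big)\Big(-2l+\frac{2l+1}{\ov\zeta}\Big)-\frac{(2j+1)(2l+1)a^2+3\kappa^2}{\rho^2}.$$
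So it maps
$$F_{00}\mapsto4F_{01}-2\kappa^2F_{11},\qquad F_{01}\mapsto12F_{02}-8F_{01}-2F_{11},\qquad F_{10}\mapsto2F_{11},$$
and the equation for $w$ follows. The rotations $z_1\mapsto e^{i\omega}z_1$ are isometries of $S^{1,2}$. Under them $w$ has frequencies $\pm2$, while the derivatives of $\phi_b$ at $b=(0,a)$ have frequencies $0,\pm1$. This proves the orthogonality.

(ii) By \eqref{Rho}, $|\nabla^n(z_1^2)|+|\nabla^n\zeta|\lesssim\rho^{1-n/2}$ for $n=0,1,2$. Hence $|\nabla^nF_{jl}|\lesssim\rho^{-n/2}\phi$ when $j+l\le1$. The bounds on the norms follow from \eqref{Norms}.

(iii) We have $\tau=(\zeta-\ov\zeta)/(2ia)$, so $\tau Z\phi=\frac i4\ov z_1\phi\,(1-\ov\zeta/\zeta)$. For real $g$ it follows that
$$K(\phi,g)=-2\Im\int\tau\,Z\phi\,Zg=2\Im\int g\,Z(\tau Z\phi)=\frac a4\Re\int g\,\ov z_1^2\phi\,\Big(\frac{3\ov\zeta}{\zeta^2}-\frac1\zeta\Big).$$
Only the part of $g$ of frequency $2$ contributes. Thus $K(\phi,\phi)=0$ and, with $I_{jl}=\int|z_1|^4\zeta^{-j}\,\ov\zeta^{\,-l}$,
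\begin{align*}
K(\phi,w)&=\frac{a^3\kappa^2}{32}\Re\int|z_1|^4\Big(\frac3{\zeta^3}-\frac1{\zeta^2\ov\zeta}\Big)\Big(2+\frac1{\ov\zeta}+\frac{3-2a^2}\zeta\Big)\\
&=\frac{a^3\kappa^2}{32}\Re\Big(6I_{30}+3(3-2a^2)I_{40}+2a^2I_{31}-I_{22}-2I_{21}\Big).
\end{align*}
Expand in powers of $az_2$ and $a\ov z_2$, and use $\int|z_1|^4|z_2|^{2n}=\frac2{(n+1)(n+2)(n+3)}$. This gives
$$I_{30}=I_{40}=\frac13,\qquad I_{31}=\sum_{n\ge0}\frac{a^{2n}}{n+3},\qquad I_{22}+2I_{21}=\sum_{n\ge0}\frac{2a^{2n}}{n+2}=1+2a^2I_{31}.$$
The last bracket is therefore $4-2a^2$.
\end{proof}

As $a\to1$, the number $K(\phi,w)$ is only of order $\kappa^2$, so errors have to be measured in the norm $\N{\cdot}_\rho$. The coefficient $\tau$ of $K$ does not vanish fast enough at the point $(0,1)$ for this purpose. We cancel it by adding a polynomial to $h$. Let
$$k=\beta x^2(2xy-3\tau)+\alpha y^2(2xy+3\tau),\qquad B=B_{2\alpha\beta\tau+\e k}=\e\,(B_k-12\alpha\beta K).$$

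\begin{lemma}\label{Second}
For $|\e|\le1$ and $0\le a<1$ we have $|B(f,g)|\lesssim|\e|\,\N f_\rho\N g_\rho$. Moreover $\psi=\phi+\e w$ satisfies
$$\big|B(\psi,\psi)+24\e^2K(\phi,w)\big|\lesssim|\e|^3\kappa^2 .$$
\end{lemma}

\begin{proof}
Near $(0,1)$ use the coordinates $x,y,\tau$, with weights $1,1,2$. The fields $X_0=\de_x-y\de_\tau$ and $Y_0=\de_y+x\de_\tau$ lower the weighted order of vanishing by one. By \eqref{Fields}, $X-X_0$ and $Y-Y_0$ raise it by at least one, and $T-\de_\tau$ does not lower it. The polynomial $k$ has weight four, and
$$X_0k=\beta(9x^2y-6x\tau)-\alpha y^3,\quad Y_0k=\alpha(9xy^2+6y\tau)-\beta x^3,\quad\de_\tau k=3\alpha y^2-3\beta x^2 .$$
Differentiating again,
$$(X_0Y_0+Y_0X_0)k=0,\quad(\alpha X_0^2-\beta Y_0^2)k=-12\alpha\beta\tau,\quad(\alpha X_0^2+\beta Y_0^2)\de_\tau k=0 .$$
So for $h=k$ the functions $A_1$ and $A_2+12\alpha\beta\tau$ vanish to weighted order at least four, and $A_3$ to order at least two. Since $x^2+y^2+|\tau|\lesssim\rho$ by \eqref{Rho},
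$$|A_1|+|A_2+12\alpha\beta\tau|\lesssim\rho^2,\qquad|A_3|\lesssim\rho$$
in a fixed neighborhood of $(0,1)$. Outside it the same bounds hold because $\rho\gtrsim1$. The first claim now follows from the Cauchy--Schwarz inequality.

Fix $a$ and regard $\e$ as a variable. By Lemma \ref{Pohozaev},
$$B(\psi,\psi)=\e\int(L_\e\psi-\psi^3)D_k\psi-12\e(1-\e^2)K(\psi,\psi).$$
The left side is a polynomial in $\e$ of degree at most five. By Lemma \ref{Corrector}, $L_\e\psi-\psi^3$ is divisible by $\e^2$ and $K(\phi,\phi)=0$. Hence
$$B(\psi,\psi)=-24K(\phi,w)\e^2+c_3\e^3+c_4\e^4+c_5\e^5,$$
where the $c_j$ depend only on $a$. By the first claim, $|B(\psi,\psi)|\lesssim\kappa^2$ for all $\e\in[-1,1]$. All norms on the polynomials of degree at most five are equivalent, so $|c_j|\lesssim\kappa^2$.
\end{proof}

We now show that a solution of low energy is close to a corrected bubble.

\begin{lemma}\label{Expansion}
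Let $|\e|$ be sufficiently small, and let $u>0$ be a smooth solution of $L_\e u=u^3$ with $\N u_4\le1$. After composing $u$ with an element of $SU(2)$, there is $a\in[0,1)$ such that
$$u=\phi+\e w+r,\qquad\N r\lesssim\e^2a^2,\qquad\N r_\rho\lesssim\e^2\kappa .$$
\end{lemma}

\begin{proof}
We have
$$(1-|\e|)\N u^2\le\int uL_\e u=\N u_4^4\le\N u_4^2\le\N u^2,$$
so $\N u$ and $\N u_4$ are $1+O(|\e|)$. By \eqref{Sobolev}, $u$ is within $O(|\e|^{1/2})$ of some $\mu\phi_b$. Since $u>0$ we have $\mu>0$, and then $\mu=1+O(|\e|^{1/2})$. So the distance from $u$ to $\M$ is $O(|\e|^{1/2})$. It is attained, because $\phi_b\rightharpoonup0$ as $|b|\to1$, and we may assume that it is attained at $\phi=\phi_{(0,a)}$.

Put $v=u-\phi$ and $r=v-\e w$. By Lemma \ref{Corrector}, $r\perp T_\phi\M$, $\N r\lesssim|\e|^{1/2}$ and
\begin{equation}\label{Remainder}
L_0r=g-\e Pv,\qquad g=3\phi^2r+3\phi v^2+v^3 .
\end{equation}
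Since $\N v\lesssim\N r+|\e|a^2\lesssim1$, inequality \eqref{Nondeg} gives
$$\N r\lesssim\N{3\phi v^2+v^3}_{4/3}+|\e|\N v\lesssim\N v^2+|\e|\N v\lesssim|\e|^{1/2}\N r+\e^2a^2 .$$
For small $|\e|$ we conclude that $\N r\lesssim\e^2a^2$.

For the weighted estimate, note that $|v|\lesssim|r|+|\e|\phi$. Therefore
$$|g|\lesssim\phi^2f+|r|^3,\qquad\text{where}\quad f=|r|+\e^2\phi,\quad\N f_4\lesssim\e^2 .$$
Apply \eqref{Lq} and H\"older's inequality to \eqref{Remainder}:
\begin{align*}
\N r_3&\lesssim\N\phi_{24/7}^2\N f_4+\N r_4^2\N r_3+|\e|\N r_3+\e^2\N\phi_3,\\
\N r_{4/3}&\lesssim\N\phi_{8/3}^2\N f_4+\N r_3^3+|\e|\N r_{4/3}+\e^2\N\phi_{4/3}.
\end{align*}
By \eqref{Norms}, the first line gives $\N r_3\lesssim\e^2\kappa^{1/3}$, and then the second gives $\N r_{4/3}\lesssim\e^2\kappa$. Next, $L_\e r=g-\e^2Pw$ and $\rho\phi=\kappa$, so
$$\N{\rho L_\e r}_{4/3}\lesssim\kappa\N\phi_2\N f_4+\N r_4^2\N{\rho r}_4+\e^2\N\phi_{4/3}\lesssim\e^2\kappa+\e^4\N{\rho r}.$$
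Finally, integration by parts and $|\nabla\rho|^2\lesssim\rho$ give
\begin{align*}
\N{\rho r}^2\lesssim\int\rho r\,L_\e(\rho r)&=\int\rho^2rL_\e r+\int\big(\alpha(X\rho)^2+\beta(Y\rho)^2\big)r^2\\
&\lesssim\N{\rho r}_4\big(\N{\rho L_\e r}_{4/3}+\N r_{4/3}\big).
\end{align*}
Hence $\N{\rho r}\lesssim\e^2\kappa$, and $\int\rho r^2\le\N{\rho r}_4\N r_{4/3}\lesssim\e^4\kappa^2$. Since $\rho\nabla r=\nabla(\rho r)-r\nabla\rho$, these two bounds give $\N r_\rho\lesssim\e^2\kappa$.
\end{proof}

\begin{proposition}\label{Uniqueness}
There is $\e_0\in(0,1)$ such that, for $0<|\e|<\e_0$, the only smooth positive solution of $L_\e u=u^3$ with $\N u_4\le1$ is $u\equiv1$.
\end{proposition}

\begin{proof}
Write $u=\psi+r$, with $\psi=\phi+\e w$, as in Lemma \ref{Expansion}. If $a=0$, then $w=r=0$ and $u\equiv1$. Suppose that $a>0$, and recall that $K(\phi,w)\ge a^3\kappa^2/16$.

By Lemma \ref{Pohozaev}, $B_h(u,u)=0$ for every $h$. Since $\e\ne0$, formula \eqref{KW} gives
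$$0=K(u,u)=2\e K(\phi,w)+2K(\phi,r)+K(\e w+r,\e w+r).$$
The last two terms are $O(\e^2a^3)$, because $\N{\nabla\phi}_2\lesssim a$, $\N w\lesssim a^2$ and $\N r\lesssim\e^2a^2$. Hence $1-a^2=\kappa^2\lesssim|\e|$.

On the other hand $\N\psi_\rho\lesssim\kappa$ and $\N r_\rho\lesssim\e^2\kappa$, so Lemma \ref{Second} gives
$$0=B(u,u)=B(\psi,\psi)+B(2\psi+r,r)=-24\e^2K(\phi,w)+O(|\e|^3\kappa^2).$$
Hence $a^3\lesssim|\e|$. The two conclusions are incompatible for small $|\e|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Choose $s_0$ so that $0<|s|<s_0$ implies $0<|\e|<\e_0$. Let $u(t)$ solve \eqref{Flow} with $u(0)=\phi$, where $0<a<1$. Multiplying \eqref{Flow} by $u$ and by $\de_tu$ and integrating, we get
$$\int u(t)^4=1,\qquad\ell'(t)=-2e(t)^2,\qquad\text{where}\quad e(t)=\N{u\,\de_tu}_2 .$$
By Lemma \ref{Corrector}(i), $P\phi$ is nonzero and has frequencies $\pm2$. So $\int\phi P\phi=0$ and $\ell(0)=1$, while $u^2\de_tu=-\e P\phi\not\equiv0$ at $t=0$. Also $\ell(t)\ge(1-|\e|)\N{u(t)}^2\ge1-|\e|$. It follows that $\ell(t)$ decreases to some $\ell_\infty\in(0,1)$, that $u(t)$ is bounded in $S^{1,2}$, and that $\int_0^\infty e^2\,dt<\infty$.

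Suppose that $t_j\to\infty$ and $u(t_j)\to u_\infty$ in $L^2$. Then $0\le u_\infty\in S^{1,2}$ and $\N{u_\infty}_4\le1$. Pick $t_j'\in[t_j,t_j+1]$ with $e(t_j')\to0$. Since
$$\N{u(t_j')-u(t_j)}_4^2\le\N{u(t_j')^2-u(t_j)^2}_2\le2\int_{t_j}^{t_j+1}e\,dt\to0,$$
we have $u(t_j')\to u_\infty$ in $L^2$, and so in $L^3$ by interpolation. Moreover $\N{u^2\de_tu}_{4/3}\le e$. Passing to the limit in \eqref{Flow} along $t_j'$, we obtain $L_\e u_\infty=\ell_\infty u_\infty^3$ weakly. If $u_\infty\not\equiv0$, then $U=\sqrt{\ell_\infty}\,u_\infty$ is a smooth positive solution of $L_\e U=U^3$ with $\N U_4<1$, contrary to Proposition \ref{Uniqueness}. So $u_\infty=0$.

The trajectory is precompact in $L^2$, hence $u(t)\to0$ in $L^2$. Finally $1=\int u(t)^4\le(\max u(t))^2\N{u(t)}_2^2$, so $\max u(t)\to\infty$. In particular $\theta(t)$ does not converge to a contact form along any sequence of times tending to infinity.
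\end{proof}

\end{document}
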